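\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator*{\essinf}{ess.inf}
\DeclareMathOperator*{\esssup}{ess.sup}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Representation of filtration-consistent nonlinear expectations without domination or translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a Brownian filtration, we show that every filtration-consistent nonlinear expectation which is continuous along monotone sequences is given, on each bounded range of payoffs and after an adapted change of scale, by the unique solution of a backward stochastic differential equation. The generator is an infimum of countably many quadratic polynomials in $z$ whose coefficients are random measures. No domination, translation invariance or concavity is assumed.
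\end{abstract}

\section{Introduction}

Peng \cite{Peng97} defined $g$-expectations by means of the Backward Stochastic Differential Equations (BSDE) of Pardoux and Peng \cite{PP}. Coquet, Hu, M\'emin and Peng \cite{CHMP} then isolated the axioms of a filtration-consistent nonlinear expectation and asked whether every sufficiently regular functional satisfying them comes from a BSDE. Peng returned to this question in his ICM lecture \cite{Peng10}.

The answer is positive for translation invariant functionals dominated by a Lipschitz $g$-expectation \cite{CHMP}. Other domination conditions were treated by Hu et al. \cite{HMPY} and Zheng \cite{Zheng25}, and other filtrations by Royer \cite{Royer} and Cohen \cite{Cohen}. Zheng \cite{Zheng24} studied functionals with independent increments. Peng \cite{Peng05} and Zheng and Li \cite{ZL} dispense with translation invariance, but their domination conditions impose a Lipschitz dependence on $y$.

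Delbaen, Peng and Rosazza Gianin \cite{DPR} replaced domination by concavity. They proved that the penalty term of a dynamic concave monetary utility is the integral of a function $f(t,\omega,q)$. Such a utility therefore has the generator $\inf_q\{f(t,q)+q\cdot z\}$, and Delbaen, Hu and Bao \cite{DHB} studied when it solves the corresponding BSDE. Without translation invariance, the correspondence between time-consistent risk measures and BSDE is listed as open by Bensaid et al. \cite{BDMS}.

\medskip
Our aim is to find the equation which follows from the axioms of \cite{CHMP} and continuity alone. The certainty equivalent $v^{-1}(E[v(\xi)])$, with $v$ an arbitrary increasing homeomorphism, shows that the conditional values need not even be semimartingales. A change of scale must therefore be allowed. We will construct an adapted scale $U$ such that, for every payoff $\xi$ in a given bounded range, $X_t=U(t,\cE(\xi|\cF_t))$ is the unique solution of a BSDE with generator
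$$
g(t,x,z)=\inf_{k\ge1}\Big\{f_k(t,x)+q_k(t,x)\cdot z+\tfrac12\gamma_k(t,x)|z|^2\Big\}
$$
(Theorem \ref{main} gives the precise statement). Thus the penalty rate $f$ and the Girsanov kernel $q$ of \cite{DPR} persist in general, and they are joined by an Arrow--Pratt coefficient $\gamma$. We also obtain a nonlinear Doob--Meyer decomposition and a robust representation by certainty equivalents.

The equation is more general than a classical BSDE. Its coefficients are random measures in $(t,x)$, so it may contain local times, as in Dermoune et al. \cite{DHO}. It also contains the jumps of the scale.

\medskip
Section \ref{s2} fixes the notation and defines generators with measure coefficients. The representation is stated and proved in Section \ref{s3}. The Appendix deals with path regularity and with an It\^o--Tanaka formula for convex random fields.

\section{Notation and preliminaries}\label{s2}

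Fix $T>0$, a $d$-dimensional Brownian motion $B$ and its augmented filtration $(\cF_t)$. Stopping times take values in $[0,T]$. We write $E_\tau$ for $E[\,\cdot\,|\cF_\tau]$ and $L_\tau$ for the set of $\cF_\tau$-measurable variables with values in $[0,1]$. We set $\mathbb D_m\triangleq\{iT2^{-m}:0\le i\le2^m\}$ and $\mathbb D\triangleq\bigcup_m\mathbb D_m$.

We use the general theory of processes as in \cite{DM}. In this filtration every local martingale is a stochastic integral of $B$, so submartingales only jump upwards. Every stopping time is predictable, $\cF_{\tau-}=\cF_\tau$, and adapted c\`adl\`ag processes are predictable and locally bounded. By the section theorem, an optional set which is a.s. avoided by each stopping time is evanescent.

If $\sigma\le\tau$ are stopping times, $\tau$ is $\cF_\sigma$-measurable and $p\in(0,1)$, there is $C\in\cF_\tau$ with $P(C|\cF_\sigma)=p1_{\{\sigma<\tau\}}$. Indeed, take $C=\{B^1_\tau-B^1_\sigma>c\sqrt{\tau-\sigma}\}$ with a suitable constant $c$. We call $C$ a \emph{$p$-coin} between $\sigma$ and $\tau$.

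\begin{definition}\label{def}\textbf{(Coquet et al. \cite{CHMP})}
An \emph{$\cF$-consistent expectation} on $L^\infty(\cF_T)$ is a real functional $\cE$ with the following properties:
\begin{itemize}
\item[(i)] $\cE(c)=c$ for all constants $c$;
\item[(ii)] $\cE(\xi)<\cE(\eta)$ whenever $\xi\le\eta$ and $P(\xi<\eta)>0$;
\item[(iii)] for all $\xi$ and $t$ there is $\cE(\xi|\cF_t)\in L^\infty(\cF_t)$ such that $\cE(\xi1_A)=\cE(\cE(\xi|\cF_t)1_A)$ for all $A\in\cF_t$.
\end{itemize}
\end{definition}

In \cite{CHMP} the domain is $L^2$; only bounded variables are needed here. Throughout, $\cE$ is an $\cF$-consistent expectation satisfying one further condition.

\medskip
\noindent\textbf{Assumption (L)}: $\cE(\xi_n)\to\cE(\xi)$ for every uniformly bounded monotone sequence $(\xi_n)$ with limit $\xi$.

\medskip
The next proposition is proved in the Appendix and will often be used without mention.

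\begin{proposition}\label{basic}
For each $\xi$, the process $\cE(\xi|\cF_t)$ has a continuous modification $\cE_t(\xi)$. For stopping times $\sigma\le\tau$:
\begin{itemize}
\item[(a)] $\cE_\sigma$ is the identity on $L^\infty(\cF_\sigma)$, $\cE_\sigma\circ\cE_\tau=\cE_\sigma$, and $\cE_\sigma(\xi1_A)=\cE_\sigma(\xi)1_A$ for $A\in\cF_\sigma$;
\item[(b)] if $\xi\le\eta$, then $\cE_\sigma(\xi)\le\cE_\sigma(\eta)$, and $\xi=\eta$ a.s. on $\{\cE_\sigma(\xi)=\cE_\sigma(\eta)\}$;
\item[(c)] if $(\xi_n)$ is uniformly bounded and $\xi_n\to\xi$ in probability, then $\sup_t|\cE_t(\xi_n)-\cE_t(\xi)|\to0$ in probability.
\end{itemize}
\end{proposition}

A bounded continuous adapted process $Y$ is an \emph{$\cE$-submartingale} if $Y_\sigma\le\cE_\sigma(Y_\tau)$ for all stopping times $\sigma\le\tau$. The functional $\xi\mapsto1-\cE(1-\xi)$ satisfies the same assumptions as $\cE$. Arguments ``by symmetry'' refer to it.

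\begin{definition}
A \emph{field} is a bounded map $F:[0,T]\times\Omega\times[0,1]\to[0,\infty)$ which is continuous and nondecreasing in the last variable $y$, and such that each $F(\cdot,y)$ is adapted and right-continuous. It is called
\begin{itemize}
\item a \emph{scale} if each $F(t,\cdot)$ is a homeomorphism of $[0,1]$;
\item \emph{subharmonic} (\emph{superharmonic}) if $F(t,\cE_t(\xi))$ is a submartingale (supermartingale) for all $\xi\in L_T$;
\item a \emph{convex field} if each $F(t,\cdot)$ is convex and $F(t,E_t[\xi])$ is a submartingale for all $\xi\in L_T$.
\end{itemize}
\end{definition}

A field is right-continuous in $t$ uniformly in $y$, since it is monotone and continuous in $y$. Scales and convex fields are defined without reference to $\cE$, and so are the generators below.

\bigskip
\textbf{Generators with measure coefficients}\smallskip

Let $\cX$ be the set of semimartingales $X$ with $0<\inf_tX_t\le\sup_tX_t<1$ a.s. We always write their decomposition as
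$$
X_t=X_0-K_t+\int_0^tZ_s\,dB_s ,
$$
and $K^c$ for the continuous part of $K$. The continuous part of the finite variation part of a semimartingale will be called its \emph{continuous drift}.

Let $\Phi$ be a convex field, with left derivative $\Phi'$ in the space variable. For each $a$ we have the Doob--Meyer decomposition
$$
\Phi(t,a)=\Phi(0,a)+\alpha(t,a)+\int_0^t\beta(s,a)\,dB_s ,
$$
and we take $\alpha,\beta$ jointly measurable (see \cite{SY}). For $z\in\mathbb R^d$ consider the distribution
$$
\mu_z(dt,da)\triangleq\alpha(dt,a)\,da+\Big(z\cdot\partial_a\beta+\tfrac12|z|^2\partial_{aa}\Phi\Big)dt\,da .
$$
To evaluate it along a process, fix a probability density $\chi\in C_c^\infty(0,1)$, set $\chi_\eps(h)=\eps^{-1}\chi(h/\eps)$ and define
\begin{align*}
\Lambda^\eps_t(X,Z)\triangleq{}&\int_0^1\!\!\int_0^t\chi_\eps(X_{s-}-a)\,\alpha(ds,a)\,da\\
&+\int_0^1\!\!\int_0^t\Big(\chi_\eps'(X_s-a)Z_s\cdot\beta(s,a)+\tfrac12\chi_\eps''(X_s-a)|Z_s|^2\Phi(s,a)\Big)ds\,da .
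\end{align*}
This is $\int_0^t\!\int\chi_\eps(X_{s-}-a)\mu_{Z_s}(ds,da)$ after integration by parts.

\begin{lemma}\label{ito}
Each $\mu_z$ is a.s. a positive measure on $(0,T]\times(0,1)$. For $X\in\cX$, the processes $\Lambda^\eps(X,Z)$ converge uniformly in probability to an increasing process as $\eps\downarrow0$. Let $\Lambda^\Phi(X,Z)$ be the continuous part of the limit. Then $\Phi(t,X_t)$ is a semimartingale with continuous drift
\begin{equation}\label{drift}
\Lambda^\Phi_t(X,Z)-\int_0^t\Phi'(s,X_s)\,dK^c_s .
\end{equation}
\end{lemma}

The proof is in the Appendix.

\begin{definition}\label{gen}
A \emph{generator} $g$ is given by a sequence $(\Phi_k)$ of convex fields which are strictly increasing in the space variable. For $X\in\cX$ we set
$$
g(ds,X_s,Z_s)\triangleq\bigwedge_k\frac{d\Lambda^{\Phi_k}_s(X,Z)}{\Phi_k'(s,X_s)} ,
$$
where $\bigwedge$ is the pathwise greatest lower bound of measures on $[0,T]$.
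\end{definition}

Suppose that $\partial_t\alpha_k$, $\partial_a\beta_k$ and $\partial_{aa}\Phi_k$ are bounded functions, continuous in $a$, and denote their quotients by $\Phi_k'$ by $f_k$, $q_k$ and $\gamma_k$. Then $g(ds,X_s,Z_s)=g(s,X_s,Z_s)\,ds$, with the function $g$ of the Introduction. At the other extreme, a single deterministic convex function $\Phi=v$ gives the local time generator $\int v''(da)\,dL^a_s(X)/(2v'(a))$.

\section{Representation of filtration-consistent nonlinear expectations}\label{s3}

Fix any bounded interval of payoffs. After an affine change of units we may take it to be $[0,1]$. A variable or a process is called \emph{interior} if it takes values in $[\eps,1-\eps]$ for some constant $\eps>0$.

\begin{theorem}\label{main}
Let $\cE$ be an $\cF$-consistent expectation satisfying (L). There are a scale $U$ and a generator $g$, given by fields $(\Phi_k)$, with the following properties.
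\begin{itemize}
\item[(i)] $U(T,y)=y$, and the inverse scale $\Psi$ is c\`adl\`ag as a $C[0,1]$-valued process. We denote by $j(t,x)\triangleq x-U(t,\Psi(t-,x))$ the jump of the scale.
\item[(ii)] For every interior $\xi\in L_T$, the BSDE
\begin{equation}\label{bsde}
X_t=\xi+\int_t^Tg(ds,X_s,Z_s)+\sum_{t<s\le T}j(s,X_{s-})-\int_t^TZ_s\,dB_s
\end{equation}
has exactly one solution $(X,Z)$ such that $X\in\cX$ and $\Psi(t,X_t)$ is interior. For this solution $\int Z\,dB$ is a BMO martingale and
$$
\cE_t(\xi)=\Psi(t,X_t),\qquad 0\le t\le T .
$$
\item[(iii)] An interior continuous adapted process $Y$ is an $\cE$-submartingale if and only if $X_t=U(t,Y_t)$ belongs to $\cX$ and
$$
X_t=X_0+D_t-\int_0^tg(ds,X_s,Z_s)-\sum_{0<s\le t}j(s,X_{s-})+\int_0^tZ_s\,dB_s
$$
for a continuous increasing process $D$.
\item[(iv)] Set $F_k(t,y)\triangleq\Phi_k(t,U(t,y))$ and $F_k^{-1}(t,v)\triangleq\sup\{y:F_k(t,y)\le v\}$. For all $\xi\in L_T$ and all stopping times $\sigma$,
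\begin{equation}\label{dual}
\cE_\sigma(\xi)=\inf_kF_k^{-1}\big(\sigma,E_\sigma[F_k(T,\xi)]\big).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\rm
The representation of a dynamic concave utility in \cite{DPR} reads
$$
u_\sigma(\xi)=\essinf_{Q\sim P}E_Q\Big[\xi+\int_\sigma^Tf(s,q_s)\,ds\,\Big|\,\cF_\sigma\Big],
$$
where $q$ is the Girsanov kernel of $Q$. Each term is the certainty equivalent of the affine function $F(t,y)=E_t[dQ/dP]\,(y+\int_0^tf(s,q_s)ds)$, whose generator is $f+q\cdot z$. Formula (\ref{dual}) is thus its counterpart without concavity and translation invariance. The result of \cite{DPR} is not a special case, since it requires neither strict monotonicity nor continuity from below. Static infima of certainty equivalents appear in \cite{CDO}.
\end{remark}

\begin{remark}\rm
The scale cannot be omitted. For $\cE(\xi)=v^{-1}(E[v(\xi)])$ the conditional values include $v^{-1}(M_t)$, with $M$ a stopped Brownian motion. This is not a semimartingale if $v^{-1}$ is nowhere locally a difference of convex functions (see \cite{CJPS}).

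Assumption (L) cannot be omitted either. Take $A_n\in\cF_{T/n}$ with $P(A_n)=4^{-n}$ and let $\cE(\xi)=\frac12E[\xi]+\frac12\lim E[\xi|A_n]$, with the limit taken along a free ultrafilter. Definition \ref{def} holds, with $\cE(\xi|\cF_t)=E_t[\xi]$ for $t>0$. For $\xi=\frac14+\frac121_{\bigcup A_n}$ this process is not right-continuous at $0$, so (ii) fails.
\end{remark}

\begin{remark}\rm
The pair $(U,g)$ does not depend on $\xi$, but it does depend on the interval fixed above. It is not unique, and for a dominated $\cE$ our construction need not return the Lipschitz generator of \cite{CHMP}. We do not decide whether some other scale always turns the coefficients into functions.
\end{remark}

The proof has three steps. We first construct $U$ and show that it makes every subharmonic field convex. We then use countably many such fields to recognize $\cE$-submartingales, as convex functions are used on a manifold \cite{Darling}. This leads to (iii), (iv) and uniqueness. Finally we prove that $D=0$ when $Y_t=\cE_t(\xi)$. This last property resembles the minimum condition of second order BSDE \cite{STZ}.

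Our scale is a value function in the sense of Dubins and Savage \cite{DS}. For $g$-expectations, its inverse is the value of a BSDE with weak terminal condition, studied by Bouchard et al. \cite{BER}.

\begin{lemma}\label{value}
Let $s\in(0,T]$ and let $\Theta$ be a bounded $\cF_s$-measurable random function on $[0,1]$ which is nonnegative, continuous and nondecreasing. There is a subharmonic field $F$ on $[0,s]$ such that, for all stopping times $\sigma\le s$ and $\eta\in L_\sigma$,
\begin{equation}\label{val}
F(\sigma,\eta)=\essinf\{E_\sigma[\Theta(\zeta)]:\ \zeta\in L_s,\ \cE_\sigma(\zeta)=\eta\}.
\end{equation}
Likewise, the essential supremum defines a superharmonic field.
\end{lemma}

\begin{proof}
By symmetry we only treat the infimum. Denote the right side of (\ref{val}) by $F_\sigma[\eta]$. Call the variables $\zeta$ in (\ref{val}) \emph{admissible}; $\eta$ is one of them. Admissible variables can be pasted along countable $\cF_\sigma$-measurable partitions. Hence for each $\eps>0$ there is an \emph{$\eps$-optimal} one, meaning that $E_\sigma[\Theta(\zeta)]\le F_\sigma[\eta]+\eps$. Pasting also gives $F_\sigma[\eta]=F_{\sigma'}[\eta']$ on $\{\sigma=\sigma',\eta=\eta'\}$. A variable admissible for $(\tau,\eta)$ is admissible for $(\sigma,\cE_\sigma(\eta))$, so
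\begin{equation}\label{dpp}
F_\sigma[\cE_\sigma(\eta)]\le E_\sigma[F_\tau[\eta]],\qquad\sigma\le\tau\le s,\quad\eta\in L_\tau .
\end{equation}

\textit{Step 1: exchange at the first meeting.} Let $\eta\le\eta'$, let $\zeta$ be $\eps$-optimal for $\eta$, and let $\zeta'$ be $\eps'$-optimal for $\eta'$. Set
$$
\rho\triangleq\inf\{t\ge\sigma:\cE_t(\zeta)=\cE_t(\zeta')\}\wedge s,\qquad A\triangleq\{\cE_\rho(\zeta)=\cE_\rho(\zeta')\}.
$$
By continuity of the paths, $\zeta<\zeta'$ on $A^c$. The variables $\hat\zeta=\zeta'1_A+\zeta1_{A^c}$ and $\hat\zeta'=\zeta1_A+\zeta'1_{A^c}$ are admissible for $\eta$ and $\eta'$ respectively, and $\hat\zeta\le\zeta'$, $\zeta\le\hat\zeta'$. The first inequality shows that $F_\sigma[\eta]\le F_\sigma[\eta']$. Since $\Theta(\hat\zeta)+\Theta(\hat\zeta')=\Theta(\zeta)+\Theta(\zeta')$, both new variables are $(\eps+\eps')$-optimal.

\textit{Step 2: continuity from below.} Let $\eta_n\uparrow\eta$ in $L_\sigma$. Applying Step 1 inductively with errors $\eps2^{-n}$, we obtain an increasing sequence $(\zeta_n)$ with $\zeta_n$ $\eps$-optimal for $\eta_n$. Its limit is admissible for $\eta$. Hence $F_\sigma[\eta]\le\lim_nF_\sigma[\eta_n]+\eps$, and so $F_\sigma[\eta_n]\uparrow F_\sigma[\eta]$.

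\textit{Step 3: upper semi-continuity.} Let $\sigma_n\downarrow\sigma$, $\eta_n\in L_{\sigma_n}$ and $\eta_n\to\eta$ a.s. We claim that
\begin{equation}\label{usc}
\limsup_nE[F_{\sigma_n}[\eta_n]]\le E[F_\sigma[\eta]].
\end{equation}
Take $\zeta$ admissible for $(\sigma,\eta)$ and set $\zeta^\delta=(\zeta+\delta)\wedge1$. By Proposition \ref{basic}(b), $\cE_\sigma(\zeta^\delta)>\eta$ on $\{\eta<1\}$, while $\zeta^\delta=1$ on $\{\eta=1\}$. So the event $\{\eta_n\le\cE_{\sigma_n}(\zeta^\delta)\}$ has probability tending to one. On this event $F_{\sigma_n}[\eta_n]\le E_{\sigma_n}[\Theta(\zeta^\delta)]$. The left side of (\ref{usc}) is therefore at most $E[\Theta(\zeta^\delta)]$. Let $\delta\downarrow0$ and optimize over $\zeta$.

In the Appendix we deduce from these properties that the variables $F_\sigma[\eta]$ come from a field. It is subharmonic by (\ref{dpp}).
\end{proof}

Taking $s=T$ and $\Theta(y)=y$, we define two fields by
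\begin{align*}
W(\sigma,\eta)&\triangleq\essinf\{E_\sigma[\zeta]:\zeta\in L_T,\ \cE_\sigma(\zeta)=\eta\},\\
U(\sigma,\eta)&\triangleq\esssup\{E_\sigma[\zeta]:\zeta\in L_T,\ \cE_\sigma(\zeta)=\eta\}.
\end{align*}
They satisfy $W(t,y)\le y\le U(t,y)$, with equalities if $t=T$ or $y\in\{0,1\}$.

\begin{proposition}\label{scale}
\begin{enumerate}
\item[(i)] For $0<y<1$ we have $\inf_tW(t,y)>0$ and $\sup_tU(t,y)<1$ a.s.
\item[(ii)] $U$ and $W$ are scales, and the inverse $\Psi$ of $U$ is c\`adl\`ag in $C[0,1]$.
\item[(iii)] If $F$ is subharmonic and $\Phi(t,x)=F(t,\Psi(t,x))$, then $\Phi(t,\cdot)$ is convex for $t<T$. If $F(T,\cdot)$ is convex, $\Phi$ is a convex field. If $H\le1$ is superharmonic, then $H(t,\cdot)$ is a concave function of $W(t,\cdot)$ for $t<T$.
\item[(iv)] Let $Y$ be a continuous process in $[0,1]$. If $F$ is subharmonic, then $\limsup_{u\uparrow t}F(u,Y_u)\le F(t,Y_t)$ for all $t>0$. If $H$ is superharmonic, then $\liminf_{u\uparrow t}H(u,Y_u)\ge H(t,Y_t)$.
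\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\tau_n=\inf\{t:W(t,y)\le1/n\}\wedge T$. The event $A_n=\{W(\tau_n,y)\le1/n\}$ contains $A=\{\inf_tW(t,y)=0\}$. Let $\zeta_n$ be $1/n$-optimal for $W(\tau_n,y)$. Then $\zeta_n1_{A_n}\to0$ in $L^1$, so
$$
\cE(y1_A)\le\cE(y1_{A_n})=\cE(\zeta_n1_{A_n})\to0 .
$$
Thus $P(A)=0$. The statement on $U$ follows by symmetry.

(ii) Fix $y<y'$. We show that $A=\{\inf_t(U(t,y')-U(t,y))=0\}$ is negligible. Set
$$
\sigma_n=\inf\{t:U(t,y')-U(t,y)\le n^{-2}\}\wedge T .
$$
On $A$ we have $\sigma_n<T$ and $U(\sigma_n,y')\le U(\sigma_n,y)+n^{-2}$. Let $C_n$ be a $1/n$-coin between $\sigma_n$ and $\tau_n=(\sigma_n+h_n)\wedge T$, and set $\xi_n=y+(1-y)1_{C_n}$. Choose $h_n>0$ so small that $E|U(\tau_n,y)-U(\sigma_n,y)|\le n^{-4}$. On $A$, outside an event of probability at most $n^{-2}$,
$$
U(\sigma_n,\cE_{\sigma_n}(\xi_n))\ge E_{\sigma_n}[U(\tau_n,\xi_n)]\ge U(\sigma_n,y)+\frac{1-U(\sigma_n,y)}n-\frac1{n^2}.
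$$
By (i), the right side eventually exceeds $U(\sigma_n,y')$. Hence $\sup_t\cE_t(\xi_n)>y'$ eventually, a.s. on $A$. But $\xi_n\to y$ in probability, so Proposition \ref{basic}(c) gives $P(A)=0$.

Using all rational $y<y'$, we see that the maps $U(t,\cdot)$ are homeomorphisms and that their inverses form, pathwise, an equicontinuous family. Right-continuity of $\Psi$ follows from that of $U$. The left limits $U(t-,y)$ exist for rational $y$, because $U(\cdot,y)$ is a supermartingale, and they are strictly increasing in $y$. If we had
$$
\liminf_{u\uparrow t}\Psi(u,x)<y<y'<\limsup_{u\uparrow t}\Psi(u,x)
$$
with $y,y'$ rational, then $U(t-,y)\ge x\ge U(t-,y')$, which is impossible. So $\Psi(t-,x)$ exists, and the convergence is uniform by equicontinuity. By symmetry $W$ is a scale.

(iii) Let $\sigma\le\tau$, $m\in L_\tau$ and $\eta=\Psi(\tau,m)$. Since $U$ is superharmonic, $E_\sigma[m]\le U(\sigma,\cE_\sigma(\eta))$. Therefore
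$$
\Phi(\sigma,E_\sigma[m])\le F(\sigma,\cE_\sigma(\eta))\le E_\sigma[F(\tau,\eta)]=E_\sigma[\Phi(\tau,m)],
$$
which is the required submartingale property. Now take $\tau=(\sigma+h)\wedge T$ and $m=x1_C+x'1_{C^c}$, with a $1/2$-coin $C$. Letting $h\downarrow0$ gives
$$
2\Phi\big(\sigma,\tfrac{x+x'}2\big)\le\Phi(\sigma,x)+\Phi(\sigma,x')\quad\mbox{on }\{\sigma<T\}.
$$
The section theorem, applied for rational $x,x'$, gives convexity. The statement on $H$ follows by symmetry.

(iv) For rational $y$, the submartingale $F(\cdot,y)$ only jumps upwards. If $y>Y_t$ or $y=1$, we get $\limsup_{u\uparrow t}F(u,Y_u)\le F(t-,y)\le F(t,y)$. Let $y\downarrow Y_t$. The argument for $H$ is the same.
\end{proof}

We now choose the generator. For $s\in\mathbb D\setminus\{0\}$, let $\mathcal C_s$ be the set of bounded $\cF_s$-measurable random functions $\phi$ on $[0,1]$ which are continuous, convex, nondecreasing and zero at $0$. For $\phi\in\mathcal C_s$ define $F^{s,\phi}$ on $[0,s]$ by (\ref{val}) with $\Theta(y)=\phi(W(s,y))$, and set
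$$
F^{s,\phi}(t,y)\triangleq\phi(W(t,y)),\qquad s\le t\le T .
$$
By Jensen's inequality this field is subharmonic on all of $[0,T]$. With $\|\cdot\|$ the supremum norm on $[0,1]$, we have
\begin{equation}\label{stab}
\|F^{s,\phi}(\sigma,\cdot)-F^{s,\tilde\phi}(\sigma,\cdot)\|\le E_\sigma\|\phi-\tilde\phi\| .
\end{equation}
The space $\mathcal C_s$ is separable for the distance $E\|\phi-\tilde\phi\|$. In each $\mathcal C_s$ choose a countable dense set of functions, each satisfying $\phi(x)\ge cx$ for some constant $c>0$. Enumerate the resulting triples as $(s_k,\phi_k,c_k)$ and set
$$
F_k\triangleq F^{s_k,\phi_k},\qquad\Phi_k(t,x)\triangleq F_k(t,\Psi(t,x)).
$$
Each $\Phi_k$ is a convex field by Proposition \ref{scale}(iii). We have $F_k(t,0)=0$, and $F_k\ge c_kW$ because $W$ is subharmonic. So $\Phi_k(t,\cdot)$ is strictly increasing, and $(\Phi_k)$ defines a generator $g$.

\begin{lemma}\label{duallemma}
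Formula (\ref{dual}) holds.
\end{lemma}

\begin{proof}
Let $\eta$ be the right side of (\ref{dual}). Subharmonicity gives $\cE_\sigma(\xi)\le\eta$. Conversely, $F_k(\sigma,\eta)\le E_\sigma[F_k(T,\xi)]$ for all $k$. By (\ref{stab}) the same inequality holds for $F^{T,\phi}$ with $\phi(x)=(x-\xi)^+$, so $F^{T,\phi}(\sigma,\eta)=0$. Hence there are $\zeta_n\in L_T$ with $\cE_\sigma(\zeta_n)=\eta$ and $\zeta_n\vee\xi\to\xi$ in $L^1$. It follows that $\eta\le\cE_\sigma(\zeta_n\vee\xi)\to\cE_\sigma(\xi)$.
\end{proof}

From now on $Y$ is a continuous adapted process with values in $[\eps_0,1-\eps_0]$, where $\eps_0>0$, and $X_t\triangleq U(t,Y_t)$.

Suppose that $X$ is a semimartingale. Then $X\in\cX$ by Proposition \ref{scale}(i). Let $V^k$ be the continuous drift of $F_k(t,Y_t)=\Phi_k(t,X_t)$, and set $p^k_t\triangleq\Phi_k'(t,X_t)$. By convexity, $p^k_t\ge\Phi_k(t,X_t)\ge c_kW(t,\eps_0)$. Hence all the measures in Definition \ref{gen} are finite, and we may define the continuous process
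$$
D_t\triangleq\int_0^tg(ds,X_s,Z_s)-K^c_t .
$$
Dividing (\ref{drift}) by $p^k$ gives
\begin{equation}\label{defect}
dD=\bigwedge_k\frac{dV^k}{p^k}.
\end{equation}

\begin{lemma}\label{sub}
$Y$ is an $\cE$-submartingale if and only if $X$ is a semimartingale and $D$ is increasing.
\end{lemma}

\begin{proof}
If $D$ is increasing, so is each $V^k$. The jumps of $F_k(t,Y_t)$ are nonnegative by Proposition \ref{scale}(iv). This bounded process is thus a submartingale, and
$$
F_k(\sigma,Y_\sigma)\le E_\sigma[F_k(\tau,Y_\tau)]\le E_\sigma[F_k(T,Y_\tau)].
$$
Lemma \ref{duallemma} gives $Y_\sigma\le\cE_\sigma(Y_\tau)$.

Conversely, let $Y$ be an $\cE$-submartingale. Then $F(t,Y_t)$ is a submartingale for every subharmonic $F$. Let $H\le1$ be superharmonic, $\sigma\le\tau$ and $\eta=\cE_\sigma(Y_\tau)\in[Y_\sigma,1-\eps_0]$. A concave function $h:[0,1]\to[0,1]$ satisfies $h(w')-h(w)\le(w'-w)/w$ for $w'\ge w>0$. By Proposition \ref{scale}(iii), therefore,
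\begin{equation}\label{Hbound}
\begin{split}
E_\sigma[H(\tau,Y_\tau)]-H(\sigma,Y_\sigma)&\le H(\sigma,\eta)-H(\sigma,Y_\sigma)\\
&\le\frac{W(\sigma,\eta)-W(\sigma,Y_\sigma)}{W(\sigma,\eps_0)} .
\end{split}
\end{equation}
(On $\{\sigma=T\}$ all terms vanish.) Moreover $W(\sigma,\eta)\le E_\sigma[W(\tau,Y_\tau)]$. Set
$$
\theta_n\triangleq\inf\{t:W(t,\eps_0)<1/n\}\wedge T .
$$
It follows that $H(t,Y_t)-nW(t,Y_t)$, stopped at $\theta_n$, is a supermartingale. Since a.s. $\theta_n=T$ eventually, $H(t,Y_t)$ is a semimartingale. Its finite variation part has integrable variation up to each $\theta_n$. Taking $H=U$ shows that $X$ is a semimartingale. Each $V^k$ is increasing, hence so is $D$ by (\ref{defect}).
\end{proof}

\begin{lemma}\label{unique}
If $X$ is a semimartingale and $D=0$, then $Y_t=\cE_t(Y_T)$ for all $t$.
\end{lemma}

\begin{proof}
By Lemma \ref{sub}, $Y$ is an $\cE$-submartingale; we keep the notation of its proof. The function $W(\sigma,\cdot)$ is a convex function of $U(\sigma,\cdot)$ with values in $[0,1]$. Hence
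$$
W(\sigma,\eta)-W(\sigma,Y_\sigma)\le\frac{U(\sigma,\eta)-X_\sigma}{1-U(\sigma,1-\eps_0)} .
$$
Fix $k$ and $\delta\in(0,\eps_0)$, and set
$$
\ell_t\triangleq W(t,\eps_0)\big(1-U(t,1-\eps_0)\big)>0,\qquad
\lambda_t\triangleq\ell_t\,\frac{\Phi_k(t,X_t)-\Phi_k(t,X_t-\delta)}\delta .
$$
The process $\lambda$ is bounded, and it is c\`adl\`ag by Lemma \ref{ito}. Subharmonicity of $F_k$, convexity of $\Phi_k$ and (\ref{Hbound}) give
\begin{align*}
E_\sigma[F_k(\tau,Y_\tau)]-F_k(\sigma,Y_\sigma)&\ge\frac{\lambda_\sigma}{\ell_\sigma}\big(U(\sigma,\eta)-X_\sigma\big)\\
&\ge\lambda_\sigma\big(E_\sigma[H(\tau,Y_\tau)]-H(\sigma,Y_\sigma)\big).
\end{align*}
Let $A^k$ and $A^H$ be the finite variation parts of $F_k(t,Y_t)$ and $H(t,Y_t)$. Stop at $\theta_n$, sum this inequality along a partition of any time interval, and let the mesh tend to zero. By dominated convergence, $A^k-\int\lambda_-\,dA^H$ is a submartingale up to $\theta_n$. Being predictable and of finite variation, it is increasing.

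Let $V^H$ be the continuous part of $A^H$. Taking continuous parts and letting $\delta\downarrow0$, we get $dV^k\ge p^k\ell\,dV^H$. Since $k$ is arbitrary, (\ref{defect}) gives $\ell\,dV^H\le dD=0$. The jumps of $H(t,Y_t)$ are nonpositive by Proposition \ref{scale}(iv). So $H(t,Y_t)$ is a supermartingale.

Set $\xi=Y_T$ and take for $H$ the superharmonic field of Lemma \ref{value} with $s=T$ and $\Theta(y)=y\wedge\xi$. Then $H(0,Y_0)\ge E[\xi]$. So there are $\zeta_n$ with $\cE(\zeta_n)=Y_0$ and $\zeta_n\wedge\xi\to\xi$ in $L^1$, which implies $Y_0\ge\cE(\xi)$. For each $t$ we now have $Y_t\le\cE_t(\xi)$ and $\cE(Y_t)\ge Y_0\ge\cE(\cE_t(\xi))$. Strict monotonicity gives $Y_t=\cE_t(\xi)$.
\end{proof}

It remains to prove the converse. Let $\xi$ be interior and $Y_t=\cE_t(\xi)$, so that $D$ is increasing. The next lemma shows that, where $D$ increases, a loss of fixed size can be compensated by a gain which is arbitrarily small in probability.

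\begin{lemma}\label{lunch}
Let $r<s$ in $\mathbb D$, $\Gamma\in\cF_r$ and $\eps>0$. There are $\kappa>0$ and a sequence $(\zeta^N)$ in $L_s$ such that $\cE_r(\zeta^N)=Y_r$, $\zeta^N\vee Y_s\to Y_s$ in probability, and for all $N$
\begin{equation}\label{fail}
P(\Gamma\cap\{\zeta^N>Y_s-\kappa\})\le2P(\Gamma\cap\{D_s=D_r\})+\eps .
\end{equation}
\end{lemma}

\begin{proof}
Set $w=W(s,Y_s)>0$. For $\delta\in(0,1)$ define $\eta^\delta\in L_s$ by $W(s,\eta^\delta)=(w-\delta)^+$. For $t\in[r,s]$ set
$$
Y^\delta_t=\cE_t(\eta^\delta),\qquad X^\delta_t=U(t,Y^\delta_t),\qquad
R_t=\frac1\delta\wedge\int_r^t\frac{dD_u}{X_u-X^\delta_u+\delta}.
$$
As $\delta\downarrow0$ along a sequence, a.s. $X^\delta_t\uparrow X_t$ for all $t\in[r,s]$. Hence $R_s\to\infty$ on $\{D_s>D_r\}$. Define $\phi\in\mathcal C_s$ by
$$
\phi(x)=\frac1\delta\big(x-(w-\delta)^+\big)^++N(x-w)^+ .
$$
We claim that
\begin{equation}\label{exp}
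F^{s,\phi}(r,Y_r)\le E_r[e^{-R_s}].
\end{equation}
Take $k$ with $s_k=s$. By (\ref{defect}) and the convexity of $\Phi_k$,
$$
dV^k_t\ge p^k_t\,dD_t\ge p^k_t(X_t-X^\delta_t)\,dR_t\ge\big(F_k(t,Y_t)-F_k(t,Y^\delta_t)\big)dR_t .
$$
Since $F_k(t,Y_t)$ is a submartingale, integration by parts in $e^{-R_t}F_k(t,Y_t)$ yields
$$
F_k(r,Y_r)\le E_r[e^{-R_s}\phi_k(w)]+E_r\Big[\int_r^se^{-R_t}F_k(t,Y^\delta_t)\,dR_t\Big].
$$
By subharmonicity, $F_k(t,Y^\delta_t)\le E_t[\phi_k((w-\delta)^+)]\le E_t\|\phi_k-\phi\|$. As $\int_r^se^{-R}dR\le1$, optional projection bounds the last term by $E_r\|\phi_k-\phi\|$. Let $\phi_k\to\phi$. Using (\ref{stab}) and $\phi(w)\le1$, we obtain (\ref{exp}).

Let $\zeta^N$ be $\delta$-optimal for $F^{s,\phi}(r,Y_r)$. Then $\cE_r(\zeta^N)=Y_r$ and
$$
E_r[\phi(W(s,\zeta^N))]\le E_r[e^{-R_s}]+\delta .
$$
In particular $E[(W(s,\zeta^N)-w)^+]\le2/N$. Since $W$ is a scale, $\zeta^N\vee Y_s\to Y_s$ in probability. If $w\ge\delta$ and $x\ge w-\delta/2$, then $\phi(x)\ge1/2$. So, for $\kappa<\eps_0$, the left side of (\ref{fail}) is at most
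$$
2E[1_\Gamma e^{-R_s}]+2\delta+P(w<\delta)+P\big(W(s,Y_s-\kappa)<w-\delta/2\big).
$$
This bound does not depend on $N$. Choose first $\delta$ and then $\kappa$ small enough.
\end{proof}

The sequence $(\zeta^N)$ need not have a convergent subsequence, so the lemma does not yet contradict (L). We will apply it on infinitely many disjoint time intervals, in a gliding hump construction, to produce two distinct ordered payoffs with the same value.

\begin{theorem}\label{exist}
If $\xi$ is interior and $Y_t=\cE_t(\xi)$, then $D=0$.
\end{theorem}

\begin{proof}
Suppose not, and set $\sigma=\inf\{t:D_t>0\}\wedge T$. For some $t_0<T$ the event $\Gamma=\{\sigma<t_0\}$ has positive probability. Fix $\eps_n>0$ with $6\sum_n\eps_n<P(\Gamma)$.

\textit{Step 1: the intervals.} For $m$ so large that $2^{1-m}T\le T-t_0$, set
$$
\sigma^{(m)}=T2^{-m}\big(\lfloor2^m\sigma/T\rfloor+2\big)\ \mbox{ on }\Gamma,\qquad\sigma^{(m)}=T\ \mbox{ on }\Gamma^c .
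$$
These are $\cF_\sigma$-measurable stopping times with values in $\mathbb D_m$. On $\Gamma$ they decrease strictly to $\sigma$, so $D_{\sigma^{(m)}}$ is positive and tends to zero there. We can thus choose $(m_n)$ with $m_{n+1}\ge m_n+2$ such that $\tau_n=\sigma^{(m_n)}$ and $\rho_n=\sigma^{(m_{n+1}-1)}$ satisfy
$$
\tau_{n+1}<\rho_n<\tau_n\ \mbox{ on }\Gamma,\qquad P(\Gamma\cap\{D_{\rho_n}=D_{\tau_n}\})\le\eps_n .
$$
Apply Lemma \ref{lunch} to each of the finitely many events $\Gamma\cap\{\rho_n=r,\tau_n=s\}\in\cF_r$. Paste the resulting variables, using $\xi$ on $\Gamma^c$. This gives $\kappa_n\in(0,1/n]$ and $\zeta_n^N\in L_{\tau_n}$ such that $\zeta^N_n\vee Y_{\tau_n}\to Y_{\tau_n}$ in probability as $N\to\infty$, and for all $N$
\begin{equation}\label{zn}
\cE_{\rho_n}(\zeta_n^N)=Y_{\rho_n},\qquad P(\Gamma\cap\{\zeta^N_n>Y_{\tau_n}-\kappa_n\})\le3\eps_n .
\end{equation}

\textit{Step 2: a small risk of ruin.} Let $C_n\subset\Gamma$ be a $p_n$-coin between $\tau_{n+1}$ and $\rho_n$, and set
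$$
a_n=\cE_{\tau_{n+1}}(Y_{\tau_n}1_{C_n^c})=\cE_{\tau_{n+1}}(Y_{\rho_n}1_{C_n^c}).
$$
By Proposition \ref{basic}(c) we can take $p_n\le\eps_n$ so small that
$$
P(a_n<Y_{\tau_{n+1}}-\kappa_{n+1})\le\eps_n .
$$
By Proposition \ref{basic}(b), $a_n<Y_{\tau_{n+1}}$ a.s. on $\Gamma$. The variables
$$
b_n^N=\cE_{\tau_{n+1}}\big((\zeta^N_n\vee Y_{\tau_n})1_{C_n^c}\big)
$$
tend to $a_n$ in probability as $N\to\infty$. Fix $N=N_n$ such that $P(\Gamma\cap\{b_n^N>Y_{\tau_{n+1}}\})\le\eps_n$, and drop it from the notation. Set
\begin{align*}
S_n&=\{\zeta_n\le Y_{\tau_n}-\kappa_n\}\in\cF_{\tau_n},\\
G_n&=\Gamma\cap\{a_n\ge Y_{\tau_{n+1}}-\kappa_{n+1},\ b_n\le Y_{\tau_{n+1}}\}\in\cF_{\tau_{n+1}} .
\end{align*}
The event $A_n=G_n\cap C_n^c\cap S_n$ satisfies $P(\Gamma\setminus A_n)\le6\eps_n$.

\textit{Step 3: the two payoffs.} Define the monotone maps
$$
\Pi_n(\eta)\triangleq1_{G_n\cap C_n^c}\big(\eta1_{S_n}+\zeta_n1_{S_n^c}\big)+1_{G_n^c}Y_{\tau_{n+1}} .
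$$
Start from $\eta_1=Y_{\tau_1}-\kappa_1$ and $\eta_1^*=Y_{\tau_1}$, and set $\eta_{n+1}=\Pi_n(\eta_n)$ and $\eta^*_{n+1}=\Pi_n(\eta^*_n)$. Then $-1\le\eta_n\le\eta_n^*\le1$. We prove by induction that
\begin{equation}\label{inv}
\cE_{\tau_n}(\eta_n)\ge Y_{\tau_n}-\kappa_n,\qquad\cE_{\tau_n}(\eta^*_n)\le Y_{\tau_n}.
\end{equation}
This is clear for $n=1$. If it holds for $n$, the definition of $S_n$ gives
$$
\cE_{\tau_n}(\eta_n1_{S_n}+\zeta_n1_{S_n^c})\ge\zeta_n,\qquad
\cE_{\tau_n}(\eta^*_n1_{S_n}+\zeta_n1_{S_n^c})\le\zeta_n\vee Y_{\tau_n}.
$$
Since $C_n\in\cF_{\rho_n}$, (\ref{zn}) implies $\cE_{\tau_{n+1}}(\zeta_n1_{C_n^c})=a_n$. So on $G_n$ we have $\cE_{\tau_{n+1}}(\eta_{n+1})\ge a_n$ and $\cE_{\tau_{n+1}}(\eta^*_{n+1})\le b_n$. On $G_n^c$ both values equal $Y_{\tau_{n+1}}$. This proves (\ref{inv}) for $n+1$.

The map $\Pi_n$ does not change its argument on $A_n$. By the Borel--Cantelli lemma, both sequences are eventually constant a.s. on $\Gamma$. On $\Gamma^c$ they equal $\xi$ for $n\ge2$. Denote their limits by $\eta\le\eta^*$ and set $\tau_\infty=\lim_n\tau_n$. From (\ref{inv}) and Proposition \ref{basic} we get
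$$
\cE(\eta)\ge\lim_n\cE(Y_{\tau_n}-\kappa_n)=\cE(Y_{\tau_\infty})=\cE(\xi)\ge\cE(\eta^*).
$$
But $\eta^*-\eta=\kappa_1$ on $\bigcap_nA_n$, which has positive probability. This contradicts strict monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Item (i) follows from Proposition \ref{scale}(ii), and item (iv) is Lemma \ref{duallemma}.

For $X\in\cX$, the process $Y_t=\Psi(t,X_t)$ is c\`adl\`ag with $Y_{t-}=\Psi(t-,X_{t-})$. Hence
\begin{equation}\label{jump}
Y\mbox{ is continuous}\iff\Delta X_t=-j(t,X_{t-})\mbox{ for all }t>0 .
\end{equation}
Together with Lemma \ref{sub}, this proves (iii).

Let $\xi$ be interior and $X_t=U(t,\cE_t(\xi))$. Theorem \ref{exist} and (\ref{jump}) show that $X$ solves (\ref{bsde}). As $X$ is a supermartingale in $[0,1]$, It\^o's formula for $X^2$ gives
$$
E_\tau\Big[\int_\tau^T|Z_s|^2ds\Big]\le1+2E_\tau[K_T-K_\tau]\le3 ,
$$
which is the BMO property.

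Finally, let $(X,Z)$ be any solution in the stated class. The measure $g(ds,X_s,Z_s)$ has no atoms. So (\ref{bsde}) and (\ref{jump}) show that $Y_t=\Psi(t,X_t)$ is continuous, that $Y_T=\xi$ and that $D=0$. By Lemma \ref{unique}, $Y_t=\cE_t(\xi)$. This determines $X$, and hence $Z$.
\end{proof}

\section{Appendix}

We give here the three arguments which were postponed.

\medskip
\begin{proof}[Proof of Proposition \ref{basic}]
Applying (L) to $\inf_{m\ge n}\xi_m$ and $\sup_{m\ge n}\xi_m$, we obtain both Fatou inequalities for $\cE$ along uniformly bounded sequences.

Let $\eta,\eta'$ be bounded and measurable for a $\sigma$-field $\mathcal G$. If $\cE(\eta1_A)\le\cE(\eta'1_A)$ for all $A\in\mathcal G$, the choice $A=\{\eta>\eta'\}$ shows that $\eta\le\eta'$. So the identity in Definition \ref{def}(iii) determines the conditional value uniquely, and it implies (a) and (b). This applies to deterministic times, and to stopping times as soon as the identity is known for them.

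Write $Y_r=\cE(\xi|\cF_r)$ for $r\in\mathbb D$. Let $\rho$ be a stopping time with values in $\mathbb D_m$ and $A\in\cF_\rho$. Backward induction on $r\in\mathbb D_m$, using (a), gives $\cE(Y_\rho1_A|\cF_r)=\cE(\xi1_A|\cF_r)$ on $\{\rho\ge r\}$. Thus
\begin{equation}\label{os}
\cE(Y_\rho1_A)=\cE(\xi1_A).
\end{equation}
Set $\overline Y_t=\lim_{h\downarrow0}\sup\{Y_r:r\in\mathbb D,\ |r-t|<h\}$, and define $\underline Y_t$ similarly with an infimum. Fix $a<a'<b'<b$. The set $\{t:\underline Y_t\le a,\ \overline Y_t\ge b\}$ is progressive and closed. Let $A$ be the event that it is nonempty, and let $\tau$ be its first point, with $\tau=T$ on $A^c$. Then $\tau$ is a stopping time and $A\in\cF_\tau$.

Take $(\tau_n)$ announcing $\tau$ (with $\tau_n=0$ if $\tau=0$), and $A_n\in\cF_{\tau_n}$ with $1_{A_n}\to1_A$ a.s. Let $\rho_n$ be the first $r\in\mathbb D_{m_n}$ such that $r\ge\tau_n$ and $Y_r>b'$, or $T$ if there is none. Choose $m_n$ so large that $P(A\cap\{Y_{\rho_n}\le b'\})\le2^{-n}$. By (\ref{os}),
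$$
\cE(\xi1_A)=\lim_n\cE(Y_{\rho_n}1_{A_n})\ge\cE(b'1_A).
$$
In the same way $\cE(\xi1_A)\le\cE(a'1_A)$. Hence $P(A)=0$.

It follows that $\overline Y=\underline Y$, so $(Y_r)_{r\in\mathbb D}$ extends to a continuous adapted process $\cE_t(\xi)$. Approximation from above extends (\ref{os}) to all stopping times, which gives (a) and (b).

If $\xi_n\to\xi$ monotonically, then $\lim_n\cE_\tau(\xi_n)$ satisfies the identity characterizing $\cE_\tau(\xi)$, for each stopping time $\tau$. By the section theorem, a.s. $\cE_t(\xi_n)\to\cE_t(\xi)$ for all $t$. The convergence is uniform by Dini's theorem. To obtain (c), pass to an a.s. convergent subsequence and use its monotone envelopes.
\end{proof}

\begin{proof}[End of the proof of Lemma \ref{value}]
For rational $y$, (\ref{dpp}) and (\ref{usc}) show that $(F_t[y])_{t\le s}$ is a submartingale with right-continuous mean. Let $F(\cdot,y)$ be a c\`adl\`ag modification. Then $F(\sigma,y)=F_\sigma[y]$ if $\sigma$ takes finitely many values. For general $\sigma$, take such stopping times $\sigma_n\downarrow\sigma$. We have
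$$
F_\sigma[y]\le\lim_nE_\sigma[F(\sigma_n,y)]=F(\sigma,y),
$$
and (\ref{usc}) forces equality. For all $y\in[0,1]$ set $F(t,y)=\inf\{F(t,y'):y'\in[y,1]\cap\mathbb Q\}$.

Given $\eta\in L_\sigma$, choose $\eta_n^-\uparrow\eta$ and $\eta_n^+\downarrow\eta$ in $L_\sigma$, each with finitely many rational values, such that $\eta_n^-<\eta$ on $\{\eta>0\}$ and $\eta_n^+>\eta$ on $\{\eta<1\}$. By Steps 1--3, $F(\sigma,\eta_n^\pm)=F_\sigma[\eta_n^\pm]\to F_\sigma[\eta]$. So (\ref{val}) holds, and $F(\sigma,\cdot)$ is a.s. continuous at $\eta$.

Now take for $\eta$ the leftmost point at which $F(\sigma,\cdot)$ has a jump of maximal size, or $0$ if there is no jump. This shows that $F(\sigma,\cdot)$ is a.s. continuous. The set of $(t,\omega)$ for which $F(t,\omega,\cdot)$ is discontinuous is optional, since it is determined by the values at rational points. By the section theorem it is evanescent.
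\end{proof}

\begin{proof}[Proof of Lemma \ref{ito}]
By stopping, we may assume that $X$ takes values in $[2\delta,1-\delta]$ and that $\int_0^T|Z_s|^2ds$ and the variation of $K$ are bounded. Take $\eps<\delta$ and set
$$
\Phi^\eps(t,x)=\int\Phi(t,x-h)\chi_\eps(h)\,dh,\qquad\eps\le x\le1 .
$$

\textit{Step 1: the smooth formula.} The submartingales $\Phi(\cdot,a)$ are uniformly bounded. Hence $E[\alpha(T,a)^2]$ and $E\int_0^T|\beta(s,a)|^2ds$ are bounded in $a$. Apply the product rule to $\Phi(t,a)\chi_\eps(X_t-a)$ and integrate in $a$, using the stochastic Fubini theorem. With a local martingale $M^\eps$ starting at zero, we obtain
\begin{equation}\label{smooth}
\begin{split}
M^\eps_t+\Lambda^\eps_t(X,Z)={}&\Phi^\eps(t,X_t)-\Phi^\eps(0,X_0)+\int_0^t\partial_x\Phi^\eps(s,X_s)\,dK^c_s\\
&-\sum_{0<s\le t}\big(\Phi^\eps(s,X_s)-\Phi^\eps(s,X_{s-})\big).
\end{split}
\end{equation}

\textit{Step 2: $\Lambda^\eps(X,Z)$ is increasing.} Fix $n>1/\delta$. Set $\tau_0=0$ and
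$$
\tau_{i+1}=\inf\Big\{t>\tau_i:|X_t-X_{\tau_i}|+\Big|\int_{\tau_i}^tZ_s\,dB_s\Big|>\frac1n\Big\}\wedge T .
$$
Almost surely $\tau_i=T$ eventually. On $(\tau_i,\tau_{i+1}]$, the martingale $X^i_t=X_{\tau_i}+\int_{\tau_i}^tZ_s\,dB_s$ satisfies $|X^i_t-X_{t-}|\le1/n$. Since $\Phi$ is a convex field, $\Phi(t,X^i_t-h)$ is a submartingale on $[\tau_i,\tau_{i+1}]$ for $0<h<\eps$. Hence so is $\Phi^\eps(t,X^i_t)$. Formula (\ref{smooth}) for $X^i$, started at $\tau_i$, shows that $\Lambda^\eps(X^i,Z)$ increases on this interval. Sum over $i$ and let $n\to\infty$. The claim follows by pathwise dominated convergence.

This approximation did not use any relation between $X$ and $Z$. Applied to constants $x$ and $z$, it shows that the convolution of $\mu_z$ with $\chi_\eps$ is positive. Hence $\mu_z$ is a positive measure.

\textit{Step 3: the limit.} We use an estimate of the kind in \cite{BP}. Denote by $S^\eps$ the process in (\ref{smooth}). The functions $\Phi(t,\cdot)$ are convex and uniformly bounded, so they are uniformly Lipschitz on $[\delta,1-\delta]$. Also $\partial_x\Phi^\eps\to\Phi'$ pointwise, because the average is taken to the left of $x$. The right side of (\ref{smooth}) therefore shows that $|S^\eps|\le c$ for a constant $c$, and that $S^\eps$ converges a.s., uniformly in $t$.

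By Step 2, $S^\eps$ is a submartingale, and the energy inequality gives $E[(\Lambda^\eps_T)^2]\le8c^2$. Set $S^*=\sup_t|S^\eps_t-S^{\eps'}_t|$. It\^o's formula for $(S^\eps-S^{\eps'})^2$ yields
$$
E\langle M^\eps-M^{\eps'}\rangle_T\le E[(S^*)^2]+2E\big[S^*(\Lambda^\eps_T+\Lambda^{\eps'}_T)\big]\to0\qquad(\eps,\eps'\to0).
$$
So $M^\eps$ converges uniformly in $L^2$ to a martingale, and $\Lambda^\eps$ converges in the same sense to an increasing process. The sum in (\ref{smooth}) converges to a pure jump process of finite variation. Passing to the limit and taking continuous drifts gives (\ref{drift}).
\end{proof}

\end{document}
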